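\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newcommand\bC{\mathbb{C}}
\newcommand\bF{\mathbb{F}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Gam{\varGamma}
\newcommand\tGam{{\tilde\Gam}}
\newcommand\hGam{{\hat\Gam}}
\newcommand\Lam{\varLambda}
\newcommand\Sig{\varSigma}
\newcommand\tM{\tilde M}
\newcommand\fa{\mathfrak{a}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fu{\mathfrak{u}}
\newcommand\git{/\!\!/}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
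\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The fixed-point set in Hitchin's moduli space]{The full fixed-point set in Hitchin's moduli space of an oriented double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact non-orientable manifold and let $G$ be a connected complex reductive group. The deck transformation of the oriented cover of $M$ acts on the moduli space of flat $G$-connections on that cover. Ho, Wilkin and Wu described the fixed points whose stabilizer is the center of $G$. We describe all the fixed points, by finitely many finite maps indexed by quasi-isolated elements of $G$. When $M$ is a surface of negative Euler characteristic, we classify the irreducible components of the fixed-point set for every $G$. If $G$ is simple and simply connected, the set is connected and its components come from the nodes of the affine Dynkin diagram with mark $1$, $2$ or $4$. Outside type $A$, some components contain no fixed point with central stabilizer.
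\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected non-orientable manifold, with oriented cover $\tM$ and deck transformation $\tau$. Write $\Gam=\pi_1(M)$, let $w\colon\Gam\to\{\pm1\}$ be the orientation character and let $\tGam=\ker w$. For a connected complex reductive group $G$, the involution $\tau$ acts on the representation variety
\[ X=\Hom(\tGam,G)\git G . \]
By the theorem of Donaldson and Corlette \cite{Do,C}, $X$ is also Hitchin's moduli space of $\tM$. When $M$ is a surface, the smooth part of the fixed-point set $X^\tau$ is an (A,B,A)-brane.

Ho, Wilkin and Wu \cite{HWW} studied the part of $X^\tau$ formed by \emph{good} representations, which are the reductive ones with stabilizer $Z(G)$. They divided it into pieces $\mathcal N_r$ with $r\in Z(G)/2Z(G)$, where $2Z(G)$ is the subgroup of squares. They also showed that the representations of $\Gam$ with good restriction form a Galois cover of $\mathcal N_0$. Related work treats anti-holomorphic involutions \cite{BS,BG} and general finite groups \cite{GW,BBG,Ba}. There the fixed points are identified under the hypothesis that they are stable and simple, and the twisting is central. Recently Schaffhauser and Scognamiglio \cite{SS} included the singular points for $G=GL_n$. They studied the connected components of the fixed-point set of a different involution, the composition of $\tau$ with $g\mapsto{}^tg^{-1}$.

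In this paper we remove the hypothesis on the stabilizer. This changes the answer, because the good points are usually not dense in $X^\tau$. Let
\[ \hGam=\{(\gamma,n)\in\Gam\times\bZ: w(\gamma)=(-1)^n\}, \]
the fundamental group of the mapping torus of $\tau$. It contains $\tGam=\tGam\times\{0\}$ and the central element $\zeta=(1,2)$, and $\hGam/\langle\zeta\rangle=\Gam$. For $z\in G$ with centralizer $G_z$, put
\[ Y_z=\{\rho\in\Hom(\hGam,G):\rho(\zeta)=z\},\qquad R\colon Y_z\to X^\tau,\quad R(\rho)=[\rho|_{\tGam}]. \]
Every $\rho\in Y_z$ takes values in $G_z$, and $Y_1=\Hom(\Gam,G)$. A semisimple element $z$ is \emph{quasi-isolated} \cite{Bo} if $Z(G_z)^\circ\subset Z(G)$, where $^\circ$ denotes the identity component.

\begin{thm}\label{thm:general}
Let $M$ be a compact connected non-orientable manifold and $G$ a connected complex reductive group. Then\\
(1) for each $z$ of finite order, $R$ induces a finite morphism $Y_z\git G_z^\circ\to X^\tau$.\\
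(2) $X^\tau=\bigcup_zR(Y_z)$, where $z$ runs through the conjugacy classes of quasi-isolated elements of $[G,G]$ whose order is a power of $2$. There are finitely many such classes.
\end{thm}

For surfaces we determine exactly which pieces are needed. Let $z$ have finite order, let $L=G_z^\circ$ and let $C$ be an irreducible component of $Y_z$. Conjugation by $\rho\in C$ gives an action of $\Gam$ on $Z(L)$ which does not depend on $\rho$. Thus $\tau$ acts on the abelian group
\[ H_C=Z(L)^{\tGam}. \]
For $h\in H_C$ and $\rho\in C$, the \emph{twist} $h\cdot\rho$ is the representation that agrees with $\rho$ on $\tGam$ and sends $(\gamma,1)$ to $h\rho(\gamma,1)$. It lies in $Y_{z_h}$, where $z_h=h\,\tau(h)\,z$. We call $C$ \emph{maximal} if $G_{z_h}^\circ=L$ for all $h\in H_C$. This is a condition on the values of the roots of $G$. Two maximal components $C\subset Y_z$ and $C'\subset Y_{z'}$ are \emph{equivalent} if $C'=g(h\cdot C)g^{-1}$ for some $g\in G$ and $h\in H_C$. The components of each $Y_z$ are listed in Proposition~\ref{pro:Y}. For $k\ge4$ cross-caps they correspond to topological types.

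\begin{thm}\label{thm:surface}
Let $M=\Sig$ be the connected sum of $k\ge3$ copies of $\bR P^2$ and let $G$ be a connected complex reductive group. Then\\
(1) $C\mapsto R(C)$ is a bijection from the equivalence classes of maximal components of the varieties $Y_z$, with $z$ of finite order, to the irreducible components of $X^\tau$.\\
(2) for maximal $C$ we have $\dim R(C)=(k-2)\dim L+\dim H_C$. There is a finite group $W_C$, generated by twists followed by conjugations, such that $(C\git L)/W_C\to R(C)$ is finite and birational. If $k\ge4$, this map is the normalization.\\
(3) if $\pi_1(G)$ has no $2$-torsion, then $X^\tau$ is connected for odd $k$, and has $|\pi_1(G)/2\pi_1(G)|$ connected components for even $k$.
\end{thm}

Suppose now that $G$ is simple and simply connected. Let $n_0=1,n_1,\dots,n_\ell$ be the marks of the affine Dynkin diagram, and let $z_0=1,z_1,\dots,z_\ell\in G$ be the exponentials of the vertices of the fundamental alcove.

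\begin{thm}\label{thm:simple}
Let $\Sig$ be as in Theorem~\ref{thm:surface} and let $G$ be simple and simply connected. Then\\
(1) $X^\tau$ is connected. Its irreducible components are the images of the irreducible components of those $Y_{z_i}$ for which $n_i\in\{1,2,4\}$, and have dimension $(k-2)\dim G_{z_i}$.\\
(2) the good points are dense in $X^\tau$ if and only if $G$ is of type $A$.\\
(3) for $k\ge4$ the number of irreducible components of $X^\tau$ is as follows.
\[
\begin{array}{c|cccccccccc}
 & A_{n-1} & B_n & C_n & D_n,\ n\text{ even} & D_n,\ n\text{ odd} & E_6&E_7&E_8&F_4&G_2\\ \hline
k\text{ even} & \gcd(2,n) & 2n-1 & n+1 & 2n-2 & 2n-4 & 3&10&9&6&3\\
k\text{ odd} & \gcd(2,n) & 2n-1 & n+1 & 3n/2 & (3n-5)/2 &3&9&9&6&3
\end{array}
\]
\end{thm}

For example, let $G=Sp_4$ and $k\ge4$. The closures of $\mathcal N_0$ and $\mathcal N_1$ are components of dimension $10(k-2)$. The third component has dimension $6(k-2)$. Its general point is the direct sum of two $SL_2$-representations, one that descends to $\Sig$ and one that does not. This point is not a limit of good fixed points. For $G=E_8$ the good points lie on just one of the nine components. The group $SL_2$ shows that $k=3$ is exceptional: there are then three components instead of two.

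We do not determine the connected components when $\pi_1(G)$ has $2$-torsion, and we identify the normalizations only for $k\ge4$. For $k=1$ the variety $X$ is a point. For $k=2$ the cover is an elliptic curve, and we refer to \cite{BCFG}.

Section~\ref{sec:gauge} interprets $Y_z$ in gauge theory. Section~\ref{sec:rep} contains the proofs of the three theorems. Section~\ref{sec:compare} compares them with \cite{HWW} and corrects part~(3) of Theorem~1.2 of that paper for even $k$.

Several ideas below come from earlier work. The components of $\Hom(\pi_1(\Sig),G)$ were found for $GL_n$ and $SL_n$ by Benyash-Krivets and Chernousov \cite{BC}, and the connected components for compact groups were studied by Ho and Liu \cite{HL}. Liebeck and Shalev \cite{LS2} studied these varieties for simple $G$ by counting points over finite fields. We follow their method, with twisted Frobenius--Schur indicators in the spirit of \cite{KM}. For orientable surfaces, dimension counts for non-dense representations appear in \cite{KP}, and Shu \cite{Sh} used quasi-isolated elements and their disconnected centralizers to study the singularities of $X$.

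\section{The gauge-theoretic viewpoint}\label{sec:gauge}

Fix $c\in\Gam\setminus\tGam$ and put $\hat c=(c,1)$. Then
\[ \hGam=\tGam\rtimes\langle\hat c\rangle,\qquad \hat c^2=c^2\zeta, \]
and the involution on $X$ is $\tau[\phi]=[\phi\circ\Ad_c]$. An extension of $\phi\in\Hom(\tGam,G)$ to $\hGam$ is the same as an element $g=\rho(\hat c)$ with $\phi\circ\Ad_c=\Ad_g\circ\phi$. A representation is \emph{reductive} if the Zariski closure of its image is a reductive group, possibly disconnected. This holds exactly when its orbit is closed \cite[Theorem~3.6]{Ri}. Hence a reductive $\phi$ extends to $\hGam$ if and only if $[\phi]\in X^\tau$.

Suppose $G=K^\bC$ with $K$ compact and semisimple, and give $\tM$ a $\tau$-invariant metric. A solution $(A,\psi)$ of Hitchin's equations on a $K$-bundle over $\tM$ defines the flat connection $A-\sqrt{-1}\psi$. By \cite{Do,C}, its holonomy gives a homeomorphism from the union of Hitchin's moduli spaces of all such bundles onto $X$. This homeomorphism commutes with pull-back by $\tau$, so our theorems describe the fixed points in Hitchin's moduli space. The following lemma is \cite[Proposition~4.1]{HWW} without the assumption that $z$ is central.

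\begin{lem}\label{lem:lift}
Let $Q\to\tM$ be the flat $G$-bundle with holonomy $\phi$. The lifts $\tau_Q$ of $\tau$ to $Q$ that preserve the connection correspond to the extensions $\rho$ of $\phi$ to $\hGam$. The square $\tau_Q^2$ is the parallel gauge transformation defined by $\rho(\zeta)$.
\end{lem}

\begin{proof}
Write $Q=M'\times_\tGam G$, where $M'$ is the universal cover. A lift preserving the connection has the form $[x,a]\mapsto[xc^{-1},ga]$ for a unique $g\in G$. This formula is well defined exactly when $\phi\circ\Ad_c=\Ad_g\circ\phi$. Its square is $[x,a]\mapsto[x,\phi(c^2)^{-1}g^2a]$, and $\phi(c^2)^{-1}g^2=\rho(\zeta)$.
\end{proof}

In these terms, Theorem~\ref{thm:general} says that every fixed point carries a lift of $\tau$ whose order is a power of $2$ and whose square is quasi-isolated.

\section{The representation variety viewpoint}\label{sec:rep}

\subsection{Fixed points for an arbitrary manifold}

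Let $\rho\in\Hom(\hGam,G)$ and let $H$ be the centralizer of $\rho(\tGam)$. For $h\in H$ write $\tau(h)=\rho(\hat c)h\rho(\hat c)^{-1}$. The extensions of $\rho|_\tGam$ to $\hGam$ are exactly the twists $h\cdot\rho$ with $h\in H$, defined by $(h\cdot\rho)(\hat c)=h\rho(\hat c)$. They satisfy
\begin{equation}\label{eq:twist}
(h\cdot\rho)(\zeta)=h\,\tau(h)\,\rho(\zeta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) Embed $G$ in $SL_n$. For a reductive subgroup $G'\subset GL_n$, the map $(G')^m\git G'\to GL_n^m\git GL_n$ is finite \cite{V,Ma}. The invariants of tuples of matrices are generated by traces of words \cite{P}. Therefore $\bC[Y_z]^{G_z^\circ}$ is integral over the algebra generated by the functions $\tr\rho(\delta)$, $\delta\in\hGam$. If $z^N=1$ and $\delta=(\gamma,j)$, then $\rho(\delta)^{2N}=\rho(\gamma^{2N})$ with $\gamma^{2N}\in\tGam$. The trace of a matrix is integral over the coefficients of the characteristic polynomial of any fixed positive power of it. So $\tr\rho(\delta)$ is integral over $\bC[X]$, and the morphism is finite.

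(2) Let $\phi$ be reductive with $[\phi]\in X^\tau$. Choose an extension $\rho$ and let $B$ be the Zariski closure of the group generated by $\rho(\zeta)$. Then $B$ is commutative and centralizes the image of $\rho$. Twisting by $h\in B$ multiplies $\rho(\zeta)$ by $h^2$. Since $B^\circ$ is divisible, $B\cong B^\circ\times\pi_0(B)$, so each coset of $2B$ contains an element of $2$-power order. Thus $\phi$ has an extension for which $z=\rho(\zeta)$ has $2$-power order. Choose one with $\dim G_z$ as large as possible.

Let $T$ be a maximal torus containing $z$ and let $S=Z(G_z)^\circ\subset T$. If $S\not\subset Z(G)$, some root $\alpha$ of $G$ is non-trivial on $S$, and $\alpha$ is not a root of $G_z$. There is an $h\in S$ of $2$-power order with $\alpha(h^2z)=1$. The centralizer of $h^2z=(h\cdot\rho)(\zeta)$ contains $G_z$ and the root group of $\alpha$, which contradicts our choice. So $z$ is quasi-isolated. A further twist by an element of $2$-power order in $Z(G)^\circ$ moves $z$ into $[G,G]$.

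Finally, only finitely many subgroups occur as centralizers of elements of $T$, and $Z(G_z)\cap[G,G]$ is finite when $z$ is quasi-isolated. So there are finitely many classes.
\end{proof}

We record a consequence for an irreducible component $C$ of $Y_z$. The image $R(C)$ is closed and irreducible. Each of its points is $R(\rho)$ for a reductive $\rho\in C$. The restriction $\rho|_\tGam$ is then reductive too, because $\rho(\tGam)$ has finite index in $\rho(\hGam)$.

\subsection{Dense representations of a non-orientable surface group}

For the rest of this section $M=\Sig$ and $k\ge3$. We have
\[ \Gam=\langle x_1,\dots,x_k: x_1^2\cdots x_k^2\rangle,\qquad w(x_i)=-1. \]
The group $\hGam$ is generated by $\hat x_i=(x_i,1)$ and the central element $\zeta$, with the relation $\hat x_1^2\cdots\hat x_k^2=\zeta^k$. Hence
\begin{equation}\label{eq:Y}
Y_z=\{(g_1,\dots,g_k)\in G_z^k: g_1^2\cdots g_k^2=z^k\}.
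\end{equation}
Let $W$ be a finite-dimensional $\Gam$-module, let $h^i(W)=\dim H^i(\Gam,W)$, and let $W^w$ be the subspace on which $\Gam$ acts by $w$. By Poincar\'e duality, $H^2(\Gam,W)$ is the space of coinvariants of $W\otimes w$. The presentation of $\Gam$ gives
\begin{equation}\label{eq:coh}
\begin{aligned}
\dim Z^1(\Gam,W)&=(k-1)\dim W+h^2(W),\\
h^1(W)&=(k-2)\dim W+h^0(W)+h^2(W).
\end{aligned}
\end{equation}
A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subvarieties.

\begin{pro}\label{pro:dense}
Let $A$ be a linear algebraic group with $A^\circ$ semisimple. Call $\rho\in\Hom(\Gam,A)$ dense if the Zariski closure of its image contains $A^\circ$. Then $\Hom(\Gam,A)$ has pure dimension $(k-1)\dim A$ and is smooth at its dense points. The other points lie in a countable union of subvarieties of codimension at least $k-2$. If $k\ge4$, then $\Hom(\Gam,A)$ is normal.
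\end{pro}

\begin{proof}
Suppose $\rho$ is not dense. By the Hilbert--Mumford theorem there is a cocharacter $\lambda$, possibly trivial, such that $\rho_0=\lim_{t\to0}\lambda(t)\rho\lambda(t)^{-1}$ exists and is reductive. The elements of $A$ for which such a limit exists form a parabolic subgroup $P=Q\ltimes U$, where $Q$ is the centralizer of $\lambda$. Let $F\subset Q$ be the Zariski closure of $\rho_0(\Gam)$. Then $\rho(\Gam)\subset FU$. With gothic letters for Lie algebras, put
\[ e=\dim A-\dim FU=\dim\fp-\dim\ff . \]
We have $e\ge1$: either $\lambda$ is non-trivial and $\dim P<\dim A$, or $\rho=\rho_0$. We claim that
\begin{equation}\label{eq:h2}
h^2(\ff\oplus\fu)\le e-1,
\end{equation}
where $\Gam$ acts through $\rho$.

The actions of $\rho$ and $\rho_0$ on $\ff\oplus\fu$ have the same composition factors, and the second action is semisimple. So $h^2(\ff\oplus\fu)\le\dim\fa+\dim\fu^w$, where $\fa=\ff^w$ and $\fu^w$ are taken with respect to $\rho_0$. The closure of $\rho_0(\tGam)$ contains $F^\circ$, so $F^\circ$ acts trivially on $\fa$ and on $\fu^w$. In particular $\fa$ is central in $\ff$ and consists of semisimple elements.

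Consider the weights of $\fa$ on $\fp$. They span $\fa^*$, because the weights on $\Lie A$ do and $\Lie A/\fp\cong\fu^*$. They are stable under negation, because $\rho_0(x_1)$ preserves $\fp$ and acts by $-1$ on $\fa$. So there are at least $2\dim\fa$ non-zero weights. As $\ff\oplus\fu^w$ has weight zero, we get
\[ e\ge2\dim\fa+\dim\fu^w. \]
This proves \eqref{eq:h2} unless $\fa=0$ and $\dim\fu^w=e$. In that case $F^\circ=Q^\circ$, since $e=\dim Q-\dim F+\dim U$. Then $F^\circ$ contains the image of $\lambda$, which fixes no non-zero vector of $\fu$. So $e=\dim\fu^w=0$, a contradiction.

By \eqref{eq:coh} and \eqref{eq:h2}, an irreducible component of $\Hom(\Gam,FU)$ through $\rho$ has dimension at most $(k-1)(\dim A-e)+e-1$. It is stable under conjugation by $(FU)^\circ$, so the union of its $A$-conjugates has dimension at most
\[ (k-1)\dim A-(k-3)e-1\le(k-1)\dim A-(k-2). \]
A reductive group has only countably many conjugacy classes of cocharacters and of reductive subgroups (see \cite{Ma}). So countably many subvarieties satisfying this bound contain all the non-dense points.

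Now $\Hom(\Gam,A)$ is a fiber of a morphism $A^k\to A$, so each component has dimension at least $(k-1)\dim A$. Each component therefore contains dense points. At a dense point the differential of this morphism is onto, because its cokernel $H^2(\Gam,\Lie A)$ is a quotient of the $A^\circ$-coinvariants of $\Lie A$. Thus the fiber is a local complete intersection of dimension $(k-1)\dim A$, and it is smooth in codimension $k-3$. Serre's criterion gives normality for $k\ge4$.
\end{proof}

\subsection{The components of the twisted representation varieties}

We use the following result of Liebeck and Shalev \cite[Theorem~1.1]{LS1}. If $D$ is a split, simple, simply connected group with Coxeter number $\mathsf h$, and $s>2/\mathsf h$, then
\begin{equation}\label{eq:LS}
\sum_{\chi\ne1}\chi(1)^{-s}\longrightarrow0\qquad(q\to\infty),
\end{equation}
where $\chi$ runs through the non-trivial irreducible characters of $D(\bF_q)$.

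\begin{lem}\label{lem:count}
(1) Let $D$ be semisimple and simply connected, let $\theta_1,\dots,\theta_k\in\Aut D$ and let $u\in D$. If $k=3$, assume that no simple factor $SL_2$ of $D$ is preserved by all the $\theta_i$. Then
\[ V_u=\{(h_1,\dots,h_k)\in D^k: h_1\theta_1(h_1)\cdots h_k\theta_k(h_k)=u\} \]
is non-empty and irreducible.\\
(2) The variety $\{y\in SL_2^3:y_1^2y_2^2y_3^2=u\}$ is irreducible for $u=1$. For $u=-1$ it has two irreducible components. They intersect, and each is preserved by all changes of sign of the $y_i$.
\end{lem}

\begin{proof}
In both parts every component has dimension at least $(k-1)\dim D$, where $D=SL_2$ and $k=3$ in (2). Define the data over a finitely generated subring of $\bC$ over which $D$ splits. Reduce to a finite field of odd characteristic in such a way that the number and dimensions of the geometric components are preserved. Let $N_q$ be the number of points over an extension $\bF_q$, and let $\Delta=D(\bF_q)$. By the Lang--Weil estimate \cite{LW}, if $N_q/|\Delta|^{k-1}$ has a finite limit, then that limit is the number of irreducible components.

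(1) The variety is a product over the orbits of the $\theta_i$ on the simple factors. So we may assume that there is a single orbit, with $m$ factors. Fourier inversion gives
\[ N_q=\frac1{|\Delta|}\sum_\xi d_\xi\tr\big(\xi(u)^{-1}S_1\cdots S_k\big),\qquad S_i=\sum_{h\in\Delta}\xi(h)\,\xi(\theta_ih), \]
where $\xi$ runs through the irreducible unitary representations and $d_\xi=\dim\xi$. By Schur orthogonality, $S_i=0$ unless $\xi\circ\theta_i\cong\bar\xi$. If $\xi\circ\theta_i=J\bar\xi J^{-1}$ with $J$ unitary, the same relations give $S_i=(|\Delta|/d_\xi)\,{}^tJJ^{-1}$, which is $|\Delta|/d_\xi$ times a unitary matrix. Hence
\[ \Big|\frac{N_q}{|\Delta|^{k-1}}-1\Big|\le\sum d_\xi^{\,2-k}, \]
where the sum is over the non-trivial $\xi$ with $\xi\circ\theta_i\cong\bar\xi$ for all $i$. Such a $\xi$ is an outer tensor product of $m$ representations of equal degree, and the first of them determines the others. So the sum is bounded by the one in \eqref{eq:LS} for a single factor, with $s=m(k-2)$. We have $s>2/\mathsf h$ unless $m=1$, $k=3$ and $\mathsf h=2$, which is the excluded case.

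(2) Let $\nu(\chi)\in\{0,\pm1\}$ be the Frobenius--Schur indicator and let $r_q$ be the number of square roots of $u$ in $\Delta$. Then
\[ r_q=\sum_\chi\nu(\chi)\chi(u),\qquad \frac{N_q}{|\Delta|^2}=\sum_\chi\frac{\nu(\chi)\chi(u)}{\chi(1)^2}. \]
The group $SL_2(\bF_q)$ has $q+3$ non-trivial irreducible characters. Four have degree $(q\pm1)/2$ and the others have degree $q$ or $q\pm1$. It follows that $N_q/|\Delta|^2=1+r_q/q^2+O(1/q)$. Since $r_q=2$ for $u=1$ and $r_q=q^2\pm q$ for $u=-1$, there are one and two components, respectively.

For $u=-1$, change the basis of the free group so that the equation becomes $x^2[a,b]=-1$. The subvariety $V'=\{x^2=-1,\ [a,b]=1\}$ has dimension $2+4=6$, and it is irreducible because the commuting variety of $SL_2$ is. So $V'$ is one of the components. Changes of sign preserve $V'$, and hence also the other component $V''$. Take non-commuting $a_j,b_j\in SU(2)$ tending to $1$, and solve for $x\in SU(2)$. The resulting points lie in $V''$ and accumulate at a point of $V'$.
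\end{proof}

Let $z$ have finite order and let $L=G_z^\circ$, with Lie algebra $\fl$. The group $L$ contains a maximal torus of $G$, and $z\in Z(L)$. Let
\[ p\colon\tilde L=D\times\fs\to L \]
be the universal cover, where $D$ is semisimple and $\fs=\Lie Z(L)$. Put $\Lam=\ker p=\pi_1(L)$.

Each $\rho\in Y_z$ induces a homomorphism $\epsilon\colon\Gam\to\pi_0(G_z)$. Fix $\epsilon$, choose $\sigma_i\in G_z$ representing $\epsilon(x_i)$, and set
\[ \kappa_i=\sigma_1^2\cdots\sigma_{i-1}^2,\qquad \theta_i=\Ad(\kappa_i\sigma_i\kappa_i^{-1}),\qquad u=z^k\kappa_{k+1}^{-1}\in L. \]
The $\theta_i$ act on $\tilde L$, and they generate the same group as the $\Ad\sigma_i$. The substitution $g_i=\kappa_i^{-1}h_i\kappa_i\sigma_i$, with $h_i\in L$, turns \eqref{eq:Y} into $\prod_ih_i\theta_i(h_i)=u$. Lifting the $h_i$ to $\tilde L$ gives an element
\[ \tilde u=\prod_i\tilde h_i\theta_i(\tilde h_i)\in p^{-1}(u). \]
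Changing the lifts moves $\tilde u$ through one coset of $\sum_i(1+\theta_i)\Lam$. We call $\epsilon$ together with this coset the \emph{type} of $\rho$. If $G_z$ is connected we take $\sigma_i=1$, and the type is the class of $\tilde g_1^2\cdots\tilde g_k^2\in p^{-1}(z^k)$ modulo $2\Lam$.

We call $\rho\in Y_z$ \emph{full} if the Zariski closure of $\rho(\tGam)$ contains $L$.

\begin{pro}\label{pro:Y}
(1) The connected components of $Y_z$ are the non-empty sets of points of a given type. A type occurs if and only if the $\fs$-coordinate of $\tilde u$ lies in $\sum_i(1+\theta_i)\fs$.\\
(2) If $k\ge4$, each connected component is irreducible and normal. If $k=3$, it has $2^m$ irreducible components. Here $m$ is the number of $\Gam$-stable ideals $\mathfrak{sl}_2\subset\fl$ for which the induced homomorphism $\Gam\to PGL_2$ does not lift to $SL_2$.\\
(3) Each irreducible component $C$ has dimension $(k-1)\dim L+\dim\fs^w$. Its very general point is full, and $Y_z$ is smooth at every full point.
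\end{pro}

\begin{proof}
Fix $\epsilon$. The preimage in $\tilde L^k$ of the corresponding part of $Y_z$ is an analytic covering space with group $\Lam^k$. It is the disjoint union, over $\tilde u=(u',u'')\in p^{-1}(u)$, of the spaces $V_{u'}\times E_{u''}$. Here $V_{u'}\subset D^k$ is as in Lemma~\ref{lem:count}(1), and
\[ E_{u''}=\Big\{s\in\fs^k:\sum_i(1+\theta_i)s_i=u''\Big\} \]
is empty or an affine space of dimension $(k-1)\dim\fs+\dim\fs^w$. Two of these spaces are related by a deck transformation exactly when they have the same type.

The variety $V_{u'}$ is a product over the $\Gam$-orbits of simple factors of $D$. Lemma~\ref{lem:count}(1) applies to each orbit, except to a $\Gam$-stable factor $SL_2$ when $k=3$. On such a factor the $\sigma_i$ act by inner automorphisms. Undoing the substitution inside $SL_2$ gives the equation $y_1^2y_2^2y_3^2=\pm1$, and the sign is the obstruction to lifting $\Gam\to PGL_2$. Deck transformations act on this factor by changes of sign. Lemma~\ref{lem:count} now gives (1) and the number of irreducible components in (2).

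The map $V_{u'}\to\Hom(\Gam,\Aut D)$ given by $\Ad\rho$ is \'etale, since $D\to(\Aut D)^\circ$ is. Proposition~\ref{pro:dense} therefore gives the normality, the dimension, and the smoothness at full points. Let $\Gam'=\tGam\cap\ker\epsilon$, a normal subgroup of finite index in $\Gam$. The same proposition shows that the closure of $\rho(\Gam')$ maps onto $L/Z(L)$, and so contains $[L,L]$, for very general $\rho\in C$.

It remains to show that no non-trivial character $\chi$ of $L$ is trivial on $\rho(\Gam')$ for all $\rho\in C$. This suffices because there are only countably many characters. Suppose that $\chi$ is such a character. The component $C$ is stable under multiplication by $\exp v$ for $v\in Z^1(\Gam,\fs)$. So $d\chi$ vanishes on the span $\fs'$ of all the sets $v(\Gam')$, and $\fs'$ is a proper $\Gam$-submodule of $\fs$. For a complementary submodule $\fs''\ne0$, the restriction $H^1(\Gam,\fs'')\to H^1(\Gam',\fs'')$ is then zero. But this restriction is injective, as $\Gam'$ has finite index, and $h^1(\fs'')>0$ by \eqref{eq:coh}. This is a contradiction.
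\end{proof}

\subsection{The components of the fixed-point set}

Let $C$ be an irreducible component of $Y_z$. Since $L$ contains a maximal torus, its centralizer in $G$ is $Z(L)$. So the centralizer of $\rho(\tGam)$ is exactly $H_C$ when $\rho\in C$ is full. For $h\in H_C$, twisting is the map $(g_i)\mapsto(hg_i)$. By \eqref{eq:twist} it embeds $C$ in $Y_{z_h}$ as a closed subvariety. It does not change $R$, and $G_{z_h}\supset L$.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
(1) By Theorem~\ref{thm:general}, every irreducible component of $X^\tau$ has the form $R(C)$.

Suppose that $C$ is not maximal. Then $\alpha(z_h)=1$ for some $h\in H_C$ and some root $\alpha$ of $G$ that is not a root of $L$. The set of such $h$, for this $\alpha$, is a non-empty fiber over a root of unity of the character $h\mapsto\alpha(h\tau(h))$. So we can take $h$ of finite order. Let $C'$ be a component of $Y_{z_h}$ containing $h\cdot C$. Then $R(C)\subset R(C')$. A full point of $C'$ restricts to a reductive representation of $\tGam$ whose image has a closure of dimension $\dim G_{z_h}>\dim L$. Its class cannot lie in $R(C)$. Hence $R(C)$ is not a component of $X^\tau$.

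Suppose now that $C$ is maximal and that $R(C)\subset R(C')$ for a component $C'$ of some $Y_{z'}$. Choose a full $\rho\in C$ and a reductive $\rho'\in C'$ with $R(\rho')=R(\rho)$. The two restrictions to $\tGam$ are reductive, hence conjugate. Therefore
\begin{equation}\label{eq:fiber}
\rho'=g(h\cdot\rho)g^{-1}\quad\text{for some }g\in G,\ h\in H_C.
\end{equation}
In particular $z'=gz_hg^{-1}$. By maximality $G_{z_h}^\circ=L$, and twisting does not change the action of $\Gam$ on $\fs$. The dimension formula in Proposition~\ref{pro:Y}(3) thus shows that $g(h\cdot C)g^{-1}$ is a component of $Y_{z'}$. It contains $\rho'$, which is full and hence a smooth point. So $C'=g(h\cdot C)g^{-1}$ and $R(C')=R(C)$. This proves that $R(C)$ is a component of $X^\tau$, and that maximal components with the same image are equivalent. Equivalent components clearly have the same image.

(2) The stabilizer in $L$ of any point of $C$ contains $Z(L)^\Gam$. At a full point it equals $Z(L)^\Gam$, and the orbit is closed. Hence
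\[ \dim R(C)=\dim C\git L=\dim C-\dim L+\dim\fs^\Gam=(k-2)\dim L+\dim\fs^w+\dim\fs^\Gam. \]
The formula follows, because $\Lie H_C=\fs^\tGam=\fs^w\oplus\fs^\Gam$.

Consider the pairs $(g,h)$ with $g(h\cdot C)g^{-1}=C$. For these, $g$ normalizes $L$, so the pair defines an automorphism of $C\git L$ over $R(C)$. Let $W_C$ be the group that they generate. It is finite, because $C\git L$ is irreducible and finite over $R(C)$. By \eqref{eq:fiber} with $C'=C$, it acts transitively on the fiber through any full point. So $(C\git L)/W_C\to R(C)$ is finite and birational. If $k\ge4$, then $C$ is normal, and so is this quotient.

(3) By Theorem~\ref{thm:general} we need only consider $z\in[G,G]$ of $2$-power order. Lift $z$ to an element $\tilde z$ of the simply connected cover of $[G,G]$, where centralizers of semisimple elements are connected \cite{St}. The commutator with $\tilde z$ embeds $\pi_0(G_z)$ in the $2$-primary part of $\pi_1([G,G])$, which is trivial. So $G_z=L$ is connected.

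Let $T\subset L$ be a maximal torus. The group $p^{-1}(T)$ is divisible and contains $p^{-1}(z^k)$. So every type is represented by a point $(t,1,\dots,1)$ with $t\in T$. Twisting this point by a square root of $z^{-1}$ in $T$ gives a point of $Y_1$ with the same image in $X$. By Proposition~\ref{pro:Y}(1), every connected component of $X^\tau$ therefore meets $R(Y_1)$.

The connected components of $Y_1$ are indexed by $\pi_1(G)/2\pi_1(G)$. Given $\lambda\in\pi_1(G)$, let $s\in T$ be the image of a square root of $\lambda$, so that $s^2=1$. If $k$ is odd, then $(s,\dots,s)$ has type $\lambda$ and is trivial on $\tGam$. So $X^\tau$ is connected.

If $k$ is even, then $\gamma_0=x_1\cdots x_k$ lies in $\tGam$, and $\hat x_1\cdots\hat x_k=\gamma_0\zeta^{k/2}$. By \eqref{eq:Y}, the image of $\phi(\gamma_0)$ in the torus $G/[G,G]$ has square $1$ for every $[\phi]\in X^\tau$. This image is therefore locally constant on $X^\tau$. The point $(s,1,\dots,1)$ has type $\lambda$, and its value is the image of $s$. Since $\pi_1([G,G])$ has odd order, the assignment of this value to $\lambda$ is an isomorphism from $\pi_1(G)/2\pi_1(G)$ to the $2$-torsion of $G/[G,G]$. So the components of $Y_1$ map to distinct components of $X^\tau$.
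\end{proof}

\begin{rem}
When centralizers are disconnected, the number of components can grow with $k$. Take $G=PGL_2$ and $z$ of order $2$, so that $G_z=O_2$ and $L$ is a torus. Each of the $2^k-2$ homomorphisms $\epsilon\ne1,w$ occurs in $Y_z$. For these $H_C=\{1,z\}$, so $C$ is maximal. Equivalence preserves $\epsilon$. Hence $X^\tau$ has at least $2^k-2$ components of dimension $k-2$.
\end{rem}

\subsection{Simply connected groups}

Let $G$ be simple and simply connected. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and let $-\alpha_0$ be the highest root. The marks and comarks are defined by $\sum n_i\alpha_i=0$ and $\sum n_i^\vee\alpha_i^\vee=0$, with $n_0=n_0^\vee=1$. For $i\ge1$ we have $z_i=\exp(2\pi\sqrt{-1}\,\varpi_i^\vee/n_i)$, where $\varpi_i^\vee$ is a fundamental coweight.

We recall some facts from Borel--de Siebenthal theory (see \cite{Bo,St}). Centralizers of semisimple elements are connected. A semisimple element with semisimple centralizer is conjugate to exactly one $z_i$, so multiplication by $Z(G)$ permutes the nodes. The group $L_i=G_{z_i}$ has simple roots $\alpha_j$, $j\ne i$. Its fundamental group is cyclic of order $n_i^\vee$, generated by the class $\lambda$ of $\alpha_i^\vee$. The group $Z(L_i)/Z(G)$ is cyclic of order $n_i$, generated by $z_i$. An element of $Z(L_i)$ has centralizer $L_i$ exactly when it generates this quotient.

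\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(1) Connectedness is Theorem~\ref{thm:surface}(3). Since $G_z=L$ is connected, $H_C=Z(L)$ and $z_h=h^2z$. So the components of $Y_z$ are maximal if and only if every element of $z\cdot2Z(L)$ has centralizer $L$. This forces $Z(L)$ to be finite, since a root that is non-trivial on $Z(L)^\circ$ takes the value $1$ on $zZ(L)^\circ$. We may then assume $z=z_i$. The condition becomes that every odd integer is prime to $n_i$. As $n_i\le6$, this means $n_i\in\{1,2,4\}$. The dimension is given by Theorem~\ref{thm:surface}(2).

(2) The set $R(Y_{z_i})$ contains no good point if $n_i>1$, since $z_i$ is then not central. If $n_i=1$, its full points are good. Every type other than $A$ has a node with mark $2$.

(3) Let $k\ge4$ and $n_i\in\{1,2,4\}$. We first determine when different nodes give the same components. We have
\[ z_i\cdot2Z(L_i)=\{z_i^ms: m\text{ odd},\ s\in2Z(G)\}. \]
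We claim that each of these elements is conjugate to an element of $z_i\cdot2Z(G)$. If $n_i=1$, or if $G$ is $E_6$ or $D_n$ with $n$ odd, this holds because $z_i^2\in2Z(G)$. In all remaining cases the Weyl group contains $-1$ and $z_i^4=1$. (For the mark $4$ in $E_7$, note that $\varpi_i^\vee$ lies in the coroot lattice.) Then $z_i^m=z_i^{\pm1}$ is conjugate to $z_i$, which proves the claim. So nodes in different orbits of $2Z(G)$ give inequivalent components. Nodes in the same orbit give the same components, by a central twist.

By Proposition~\ref{pro:Y}, $Y_{z_i}$ has $\gcd(2,n_i^\vee)$ irreducible components. Suppose $n_i^\vee$ is even, and write $z=z_i$, $L=L_i$. We must decide whether the two components are equivalent. Any $g$ realizing an equivalence lies in $N_G(L)$. A twist by $h$ multiplies $\tilde u$ by $\tilde h^{2k}$, and multiplies a lift $\tilde z$ of $z$ by $\tilde h^2$, where $\tilde h\in Z(\tilde L)$ lifts $h$.

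If $k$ is even, the class of $\tilde u\tilde z^{-k}$ in $\Lam/2\Lam\cong\bZ_2$ does not depend on $\tilde z$. It is preserved by twists and by conjugations. So the two components are inequivalent.

If $k$ is odd, the two types are those of $\tilde z^k$ and $(\lambda\tilde z)^k$. They are equivalent exactly when $\tilde z$ and $\lambda\tilde z$ have $N_G(L)$-conjugate images in $Z(\tilde L)/2Z(\tilde L)$. We go through the nodes with $n_i\in\{2,4\}$.
\begin{itemize}
\item In type $C_n$ all comarks are $1$. The same is true of the last node of $B_n$ and of the node with $L=B_4$ in $F_4$. There is nothing to decide.
\item Suppose $\tilde L$ has a factor, normalized by $N_G(L)$, whose center is cyclic of even order and is generated by the coordinate of $\lambda$. Then the two components are inequivalent. This applies to the factor $Spin_{2(n-i)+1}$ in type $B_n$, for $2\le i\le n-1$. It applies to the factor $A_3$ of $A_3D_5\subset E_8$. It also applies to a factor $A_1$ in
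\[ A_1A_1\subset G_2;\quad A_1C_3,\ A_3A_1\subset F_4;\quad A_1A_5\subset E_6; \]
\[ A_1D_6,\ A_3A_3A_1\subset E_7;\quad A_1E_7,\ A_1A_7\subset E_8. \]
In these exceptional cases $\alpha_i^\vee$ pairs to $-1$ with an end node of the factor.
\item For $D_8\subset E_8$, the center of $L$ has order $2$, so $N_G(L)=L$. Also $2Z(\tilde L)$ is trivial. The components are inequivalent.
\item For $A_7\subset E_7$, the element $\lambda$ has order $2$ in $Z(\tilde L)=\bZ_8$, so it is a square. The components are equivalent.
\item In type $D_n$, with $2\le i\le n-2$, we have $\tilde L=Spin_{2i}\times Spin_{2n-2i}$. Here $\lambda=(\eta,\eta)$, where $\eta$ generates the kernel of $Spin\to SO$, and $\tilde z=(\omega,1)$, where $\omega$ lies over $-1\in SO_{2i}$. Twisting does not change the image of $z$ in $SO_{2n}$. So only those $g$ lying over $S(O_{2i}\times O_{2n-2i})$ are relevant. These send $\tilde z$ to $(\omega,1)$ or $(\eta\omega,1)$, and both occur. Thus the components are equivalent exactly when $\eta$ is a square in $Z(Spin_{2n-2i})$, that is, when $n-i$ is odd.
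\end{itemize}

It remains to add up. The nodes with mark $1$ contribute $|Z(G)/2Z(G)|$. For even $k$, the other nodes contribute $2(n-2)+1$ in type $B_n$, $n-1$ in type $C_n$ and $2(n-3)$ in type $D_n$. They contribute $2,8,8,5,2$ in types $E_6,E_7,E_8,F_4,G_2$. Here the three nodes with $L=A_1A_5$ form one orbit of $2Z(G)$, and the two nodes with $L=A_1D_6$ form two orbits. For odd $k$ we subtract $1$ in type $E_7$, and the number of odd integers in $[2,n-2]$ in type $D_n$. This gives the table.
\end{proof}

\section{Comparison with the description of the good fixed points}\label{sec:compare}

Let $G$ be semisimple. If $\rho|_\tGam$ is good, then $z=\rho(\zeta)$ is central, and its class in $Z(G)/2Z(G)$ is the invariant $r$ of \cite{HWW}. So $\mathcal N_r$ is the set of good points of $R(Y_z)$. On that set, the part of Theorem~\ref{thm:general} with central $z$ reduces to their decomposition. In the following remarks $M=\Sig$ and $k\ge3$.

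\begin{rem}
By Proposition~\ref{pro:Y}, every $\mathcal N_r$ is non-empty. If $G$ is simple and simply connected, $\mathcal N_r$ is irreducible, except when $G=SL_2$, $k=3$ and $r\ne0$. In that case it comes from the two components in Lemma~\ref{lem:count}(2). They are inequivalent, since conjugations and changes of sign preserve each of them.
\end{rem}

\begin{rem}
The Lagrangian property in \cite[Theorem~1.1]{HWW} has a counterpart on every component. Let $\rho$ be a full point of a maximal component $C$. Since $z\in H_C\subset Z(L)$, we have $\fg^{H_C}=\fl$. So the part of $H^1(\tGam,\fg)$ fixed by the stabilizer of $\rho|_\tGam$ is $H^1(\tGam,\fl)$. The cup product is a symplectic form on this space, and $\tau$ reverses its sign. The fixed subspace $H^1(\Gam,\fl)$ is therefore Lagrangian. By \eqref{eq:coh}, its dimension is $\dim R(C)$.
\end{rem}

\begin{rem}
Let $G$ be simple and simply connected, and let $z\in Z(G)$. Each $\rho\in Y_z$ descends to a homomorphism $\Gam\to PG=G/Z(G)$. On $\Ad$-irreducible points this is the map $\varPsi$ of \cite[Section~3.3]{HWW}. By \eqref{eq:Y}, the resulting flat $PG$-bundle has topological type
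\[ [z^k]\in Z(G)/2Z(G)=H^2(\Sig,Z(G)). \]
For odd $k$, which is the case written out in \cite{HWW}, this is $r$, as stated in part~(3) of their Theorem~1.2. For even $k$ it is trivial for every $r$. Proposition~\ref{pro:Y}, applied to $G$ and to $PG$, provides full points for every $r$ and for every topological type. Hence, when $k$ and $|Z(G)|$ are both even, $\varPsi$ is not surjective and does not send $\mathcal N_r$ to bundles of type $r$ for $r\ne0$. The correct statement for all $k$ is that it sends $\mathcal N_r$ to bundles of type $kr$.
\end{rem}

\end{document}
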